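\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,breaklinks=true,colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\infty}
\newcommand{\nb}{\nabla}
\newcommand{\cK}{\mathcal K}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of the $t^{3/2}$ separation rate for Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bradshaw and Phelps showed that two weak solutions of the 3D Navier-Stokes equations with the same $L^{3,\I}$ data separate no faster than $t^\sigma$, for every $\sigma<3/2$, in a region where the data is sub-critical. We give a short proof of this theorem which also reaches the endpoint $\sigma=3/2$. It consists of an $L^1$ bound for the difference of the nonlinearities and the usual uniqueness argument for mild solutions, run with a weight. The same two lemmas give the short-time expansion in Picard iterates, with a corrected leading exponent.
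\end{abstract}

\section{Introduction}

The velocity $u$ and pressure $\pi$ of a viscous incompressible fluid filling $\R^3$ obey the Navier-Stokes equations,
\begin{equation}\label{eq.NS}
\partial_t u-\Delta u+u\cdot\nb u+\nb\pi=0;\qquad \nb\cdot u=0.
\end{equation}
Leray \cite{leray} constructed a global weak solution for each divergence free datum $u_0$ of finite energy. Jia and \v Sver\'ak \cite{JS,JS2} proposed that uniqueness fails for large data in the weak Lebesgue space $L^{3,\I}$. Non-uniqueness of Leray solutions was later proven with a force \cite{ABC}, and recent preprints give unforced examples \cite{HWY,HQSZ}. This note concerns the following question, studied by Bradshaw and Phelps \cite{BP2}:
\begin{quote}
If two solutions have the same data, how quickly can they move apart in a ball on which the data is in $L^p$ for some $p>3$?
\end{quote}

The local smoothing theorem of \cite{JS} bounds the difference by $t^{\gamma/2}$ for some $\gamma\in(0,1)$. The rate $t^{3/2}$ is known, away from the origin, for discretely self-similar solutions \cite{BP1} and for solutions globally bounded by $C(|x|+\sqrt t)^{-1}$ \cite{B}. For general $L^{3,\I}$ data, the main theorem of \cite{BP2} gives every rate $t^\sigma$ with $\sigma<3/2$. Bradshaw and Hudson \cite{BH} obtain an analogue for super-critical data. Both \cite{BP2} and \cite{BH} first build an asymptotic expansion shared by all solutions. We estimate the difference directly.

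We work in the solution class of Barker, Seregin and \v Sver\'ak \cite{BSS}. Throughout, $P_0=e^{t\Delta}u_0$.

\begin{definition}[Weak $L^{3,\I}$-solutions]
Let $u_0\in L^{3,\I}$ be divergence free. A distributional solution $(u,\pi)$ of \eqref{eq.NS} on $\R^3\times(0,T)$, with $\pi\in L^{3/2}_\loc$, is a weak $L^{3,\I}$-solution with data $u_0$ if
\begin{itemize}
\item $\tilde u=u-P_0$ lies in $L^\I(0,T;L^2)\cap L^2(0,T;\dot H^1)$ and is weakly continuous from $[0,T]$ to $L^2$,
\item $(u,\pi)$ satisfies the local energy inequality of \cite{CKN},
\item for all $t\in[0,T]$,
\[
\|\tilde u\|_{L^2}^2(t)+2\int_0^t\!\!\int|\nb\tilde u|^2\,dx\,ds\le 2\int_0^t\!\!\int(P_0\otimes\tilde u+P_0\otimes P_0):\nb\tilde u\,dx\,ds.
\]
\end{itemize}
\end{definition}

Such solutions exist for all time \cite{BSS}. They are mild (see \cite{LR,BT}), meaning that
\begin{equation}\label{eq.mild}
u=\Phi(u),\quad\text{where}\quad \Phi(f):=P_0-B(f,f),\quad B(f,g):=\int_0^te^{(t-s)\Delta}\mathbb P\nb\cdot(f\otimes g)\,ds,
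\end{equation}
and $\mathbb P$ is the Leray projection. They also satisfy the \textit{a priori} bound of \cite{BSS} (see also \cite[Lemma 3.4]{BS}),
\begin{equation}\label{ineq.BSS}
\|u-P_0\|_{L^2}(t)\le C(\|u_0\|_{L^{3,\I}})\,t^{\frac14}.
\end{equation}

In what follows, the time $T$ and the constants implied by $\lesssim$ depend only on $p$, $\|u_0\|_{L^{3,\I}}$ and $\|u_0\|_{L^p(B_2(x_0))}$. Any further dependence is indicated.

\begin{theorem}[Estimation of non-uniqueness]\label{thrm.main}
Let $u_0\in L^{3,\I}$ be divergence free, with $u_0\in L^p(B_2(x_0))$ for some $x_0\in\R^3$ and $p\in(3,\I]$. There is $T\in(0,1]$ such that any two weak $L^{3,\I}$-solutions $u_1,u_2$ with data $u_0$ satisfy
\[
\|u_1-u_2\|_{L^\I(B_\rho(x_0))}(t)\lesssim\frac{t^{\frac32}}{(\frac12-\rho)^4}
\]
for all $\rho\in(0,1/2)$ and $t\in(0,T)$.
\end{theorem}

Since $T\le1$, this contains \cite[Theorem 1.2]{BP2} and adds the endpoint left open there.\footnote{We follow the statements and numbering of the arXiv version of \cite{BP2}.}

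Although no expansion is needed for Theorem \ref{thrm.main}, our lemmas also provide one. Define the Picard iterates by $P_{-1}=0$ and $P_{k+1}=\Phi(P_k)$.

\begin{theorem}[Local asymptotic expansion]\label{thrm.main2}
Let $u_0$ and $T$ be as in Theorem \ref{thrm.main}, let $u$ be a weak $L^{3,\I}$-solution with data $u_0$, and set
\[
b_k=\min\Big\{\frac32,\ \frac12-\frac3p+k\Big(\frac12-\frac3{2p}\Big)\Big\}.
\]
Then, for all $k\ge-1$, $\rho\in(0,1/2)$ and $t\in(0,T)$,
\begin{equation}\label{ineq.expansion}
\|u-P_k\|_{L^\I(B_\rho(x_0))}(t)\lesssim_{k,\rho}t^{b_k}.
\end{equation}
Consequently, if $k_0$ is the first index with $b_{k_0}=3/2$, then on $B_\rho(x_0)\times(0,T)$,
\[
u=\sum_{k=-1}^{k_0-1}(P_{k+1}-P_k)+\mathcal O(t^{\frac32}),\qquad P_{k+1}-P_k=\mathcal O(t^{b_k}).
\]
\end{theorem}

Earlier expansions, for globally smooth flows, appear in \cite{Brandolese,BV}. The local expansion is due to Bradshaw and Phelps \cite[Theorem 1.3]{BP2}. Their exponents start from $a_0=\min\{\gamma/2,\,1/2-3/(2p)\}$, for some $\gamma(p)\in(0,1)$, and grow by at most $1/2-3/(2p)$ per step until they reach $\sigma<3/2$. For $p>6$, Theorem \ref{thrm.main2} gives their statement with any such $\gamma\le1-6/p$. For $3<p\le6$ we do not recover their exponents, and Remark \ref{rem.sharp} shows that they need correction: $b_0=1/2-3/p$ is optimal, so no positive $a_0$ is possible. The separation theorem is unaffected.

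\medskip
\noindent\textbf{Discussion of the proof:}
If $u_1$ and $u_2$ were sub-critical everywhere, the standard absorption argument for mild solutions would give $u_1=u_2$. We run that argument on $d^4(u_1-u_2)$, where $d$ is the distance to the complement of $B_{1/2}(x_0)$. Because the kernel of $B$ is bounded by $|x-y|^{-4}$, moving $d^4$ inside $B$ costs only the space-time $L^1$ norm of $u_1\otimes u_1-u_2\otimes u_2$. One substitution of \eqref{eq.mild} and H\"older's inequality show that this norm is $\mathcal O(t^{3/2})$.

The results we quote are \eqref{eq.mild}, \eqref{ineq.BSS}, classical kernel bounds and local smoothing. All of them are also quoted in \cite{BP2}, and from local smoothing we take only a bound on the size of $u$. No lemma of \cite{BP2} is used. In particular, the proof of Theorem \ref{thrm.main} needs no higher Picard iterates, nested balls or bootstrap, and none of the Yamazaki, O'Neil, Lorentz-Gagliardo-Nirenberg and Hardy-Littlewood-Sobolev inequalities which control the far field in \cite{BP2}.

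The individual devices have precedents. Iterating Duhamel's formula to lower an integrability exponent is the self-improvement used in \cite{GIP,AB,OP}. Weighted sup norms adapted to the quartic decay of the kernel are familiar from work on spatial decay, e.g.~\cite{BV,BP1}. The induction in the proof of Theorem \ref{thrm.main2} follows the scheme of \cite{BP2}.

\medskip
\noindent\textbf{Organization:} Section 2 contains the two lemmas. In Section 3 we prove the theorems and show that $b_0$ is optimal.

\section{Preliminaries}

We first record some classical estimates. For $u_0\in L^{3,\I}$, the heat flow satisfies
\begin{equation}\label{ineq.heat}
\|P_0\|_{L^4}(t)\lesssim t^{-\frac18},\qquad\|P_0\|_{L^\I}(t)\lesssim t^{-\frac12}.
\end{equation}
The kernel of $e^{t\Delta}\mathbb P\nb\cdot$ is bounded by a multiple of $K(x,t):=(|x|+\sqrt t)^{-4}$; see \cite{VAS,Tsai}. For $F\ge0$ and vector fields $f,g$, put
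\[
\cK F(x,t):=\int_0^t\!\!\int_{\R^3}K(x-y,t-s)F(y,s)\,dy\,ds,\qquad D(f,g):=(|f|+|g|)\,|f-g|.
\]
Since $|f\otimes f-g\otimes g|\le D(f,g)$, we have the pointwise bound
\begin{equation}\label{ineq.diff}
|\Phi(f)-\Phi(g)|\lesssim\cK D(f,g).
\end{equation}
Since $\|K\|_{L^1}(t)=ct^{-1/2}$, Young's inequality gives, for $1\le q\le\I$ and $a>-1$,
\begin{equation}\label{ineq.gain}
\|F\|_{L^q}(s)\le As^a\ \text{ on }(0,t)\quad\Longrightarrow\quad\|\cK F\|_{L^q}(t)\le C_aAt^{a+\frac12}.
\end{equation}

Our first lemma is the global estimate. Call $f$ \textit{admissible} if $\|f-P_0\|_{L^2}(t)\lesssim t^{1/4}$.

\begin{lemma}\label{lemma.L1}
If $f$, $g$, $\Phi(f)$ and $\Phi(g)$ are admissible, then
\[
\|D(\Phi(f),\Phi(g))\|_{L^1}(t)\lesssim t^{\frac12}.
\]
In particular, $\|D(u_1,u_2)\|_{L^1}(t)\lesssim t^{1/2}$ for weak $L^{3,\I}$-solutions $u_1,u_2$ with data $u_0$.
\end{lemma}

\begin{proof}
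Let $h=|f-P_0|+|g-P_0|+|\Phi(f)-P_0|+|\Phi(g)-P_0|$. By admissibility and \eqref{ineq.heat},
\begin{equation}\label{ineq.h}
\|h^2\|_{L^1}\lesssim t^{\frac12},\qquad\|hP_0\|_{L^{4/3}}\le\|h\|_{L^2}\|P_0\|_{L^4}\lesssim t^{\frac18}.
\end{equation}
The triangle inequality gives $D(f,g)\le h^2+2h|P_0|$. Using it again, followed by \eqref{ineq.diff},
\[
D(\Phi(f),\Phi(g))\le h^2+2|P_0|\,|\Phi(f)-\Phi(g)|\lesssim h^2+|P_0|\,\cK(h^2)+|P_0|\,\cK(h|P_0|).
\]
By \eqref{ineq.heat}, \eqref{ineq.gain} and \eqref{ineq.h}, the $L^1$ norm of the right-hand side is at most
\[
\|h^2\|_{L^1}+\|P_0\|_{L^\I}\|\cK(h^2)\|_{L^1}+\|P_0\|_{L^4}\|\cK(h|P_0|)\|_{L^{4/3}}
\lesssim t^{\frac12}+t^{-\frac12}\,t+t^{-\frac18}\,t^{\frac58}=3t^{\frac12}.
\]
The last claim follows from \eqref{eq.mild} and \eqref{ineq.BSS}.
\end{proof}

The second lemma localizes $\cK$. We write $\|F\|_{L^1_\uloc}=\sup_x\|F\|_{L^1(B_1(x))}$, and note that $\|F\|_{L^1_\uloc}\lesssim\|F\|_{L^q}$ for every $1\le q\le\I$.

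\begin{lemma}\label{lemma.weight}
Let $d(x)=(r-|x|)_+$ with $0<r\le1$. Then, for $F\ge0$ and with an absolute constant,
\[
\|d^4\cK F\|_{L^\I}(t)\lesssim\|\cK(d^4F)\|_{L^\I}(t)+\int_0^t\|F\|_{L^1_\uloc}(s)\,ds.
\]
\end{lemma}

\begin{proof}
We have $d(x)\le d(y)+\min\{1,|x-y|\}$ and $K(x-y,t-s)\le|x-y|^{-4}$. Hence
\[
d(x)^4K(x-y,t-s)\le8K(x-y,t-s)\,d(y)^4+8\min\{|x-y|^{-4},1\}.
\]
Multiply by $F(y,s)$ and integrate in $y$ and $s$, summing over unit cubes in the last term.
\end{proof}

\section{Proofs of Theorems \ref{thrm.main} and \ref{thrm.main2}}

By translation we take $x_0=0$, and we write $B_r=B_r(0)$. We need the following part of the local smoothing theorem of Jia and \v Sver\'ak. It concerns local Leray solutions, a class which contains the weak $L^{3,\I}$-solutions.\footnote{A local Leray solution is a distributional solution which satisfies the local energy inequality, has uniformly locally finite energy and dissipation, decays at spatial infinity in the local $L^2$ sense, and attains its data in $L^2_\loc$. For $u=P_0+\tilde u$, the last three properties follow from $u_0\in L^{3,\I}\subset L^2+L^4$, the finite energy of $\tilde u$, and \eqref{ineq.BSS}.}

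\begin{theorem}[Local smoothing {\cite[Theorem 3.1]{JS}}]\label{thrm.JS}
Let $u_0\in L^2_\uloc\cap L^m(B_2)$ be divergence free, with $3<m<\I$. Let $U_0$ be divergence free, compactly supported in $B_2$ and equal to $u_0$ on $B_{4/3}$, with $\|U_0\|_{L^m}\le C_m\|u_0\|_{L^m(B_2)}$. Let $U$ be the local-in-time mild solution with data $U_0$. There are $T,C>0$, depending only on $m$, $\|u_0\|_{L^2_\uloc}$ and $\|u_0\|_{L^m(B_2)}$, such that every local Leray solution $u$ with data $u_0$ satisfies $|u-U|\le C$ on $B_{1/2}\times(0,T)$.
\end{theorem}

We apply this with $m=\min\{p,4\}$, noting that $L^{3,\I}$ embeds in $L^2_\uloc$. As usual, $U_0$ is a cut-off of $u_0$ plus a Bogovskii corrector \cite[Section III.3]{Galdi}. The corrector lies in $W^{1,m}_0\subset L^\I$, so $\|U_0\|_{L^p}\lesssim1$, even when $p=\I$. The classical $L^p$ theory (see \cite{FJR,GIM} and \cite[Ch.~5]{Tsai}) gives $\|U\|_{L^\I}(t)\lesssim t^{-3/(2p)}$ up to a time determined by $p$ and $\|U_0\|_{L^p}$. Thus there is $T\in(0,1]$ such that every weak $L^{3,\I}$-solution with data $u_0$ satisfies
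\begin{equation}\label{ineq.local}
\|u\|_{L^\I(B_{1/2})}(t)\lesssim t^{-\beta}\quad\text{for }0<t<T,\qquad\text{where }\beta:=\frac3{2p}\in\Big[0,\frac12\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thrm.main}]
Let $d(x)=(\frac12-|x|)_+$ and, for $0<t<T$,
\[
M(t)=\sup_{0<s\le t}s^\beta\,\|d^4(u_1-u_2)\|_{L^\I}(s).
\]
By \eqref{ineq.local}, $M(t)$ is finite and $\|d^4D(u_1,u_2)\|_{L^\I}(s)\lesssim s^{-2\beta}M(t)$ for $s\le t$. By \eqref{eq.mild} and \eqref{ineq.diff}, $|u_1-u_2|\lesssim\cK D(u_1,u_2)$. Apply Lemma \ref{lemma.weight}, bounding the first term by \eqref{ineq.gain} with $a=-2\beta>-1$ and the second by Lemma \ref{lemma.L1}. This gives
\[
t^\beta\,\|d^4(u_1-u_2)\|_{L^\I}(t)\le Ct^{\frac12-\beta}M(t)+Ct^{\frac32+\beta}.
\]
The right-hand side is non-decreasing in $t$, so it also bounds $M(t)$. Decrease $T$ so that $CT^{1/2-\beta}\le1/2$. Then $M(t)\le2Ct^{3/2+\beta}$, and therefore $\|d^4(u_1-u_2)\|_{L^\I}(t)\le2Ct^{3/2}$. Finally, $d\ge\frac12-\rho$ on $B_\rho$.
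\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm.main2}]
Constants may now depend on $k$ and $\rho$. If $\|P_k\|_{L^4}\lesssim t^{-1/8}$, then Young's inequality and $\|K\|_{L^{4/3}}(t)=ct^{-7/8}$ give
\[
\|P_{k+1}-P_0\|_{L^4}\lesssim\int_0^t(t-s)^{-\frac78}s^{-\frac14}\,ds\lesssim t^{-\frac18},
\]
while \eqref{ineq.gain} gives $\|P_{k+1}-P_0\|_{L^2}\lesssim t^{1/4}$. By \eqref{ineq.heat} and induction, $P_k$ is admissible for all $k\ge0$.

Let $D_k=D(u,P_k)$. We claim that
\begin{equation}\label{ineq.far}
\int_0^t\|D_k\|_{L^1_\uloc}\,ds\lesssim t^{b_{k+1}}\qquad\text{for }k\ge-1,\ 0<t<T.
\end{equation}
For $k\ge1$, use Lemma \ref{lemma.L1} with $f=u$ and $g=P_{k-1}$. For the other two cases let $h=|u-P_0|$, so that $D_{-1}\le2h^2+2|P_0|^2$ and $D_0\le h^2+2h|P_0|$. This $h$ obeys \eqref{ineq.h}, and $\||P_0|^2\|_{L^2}\lesssim t^{-1/4}$. The two integrals are therefore $\lesssim t^{3/4}$ and $\lesssim t^{9/8}$, which suffices because $b_0\le1/2$ and $b_1\le1$.

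We now prove \eqref{ineq.expansion}, for all $\rho$ at once, by induction on $k$. The case $k=-1$ is \eqref{ineq.local}, since $b_{-1}=-\beta$. Assume the case $k$, and let $r=(\rho+\frac12)/2$ and $d(x)=(r-|x|)_+$. On $B_r$ we have $|u-P_k|\lesssim t^{b_k}\le t^{-\beta}$, so \eqref{ineq.local} yields
\[
d^4D_k\le d^4\,(2|u|+|u-P_k|)\,|u-P_k|\lesssim t^{b_k-\beta},\qquad b_k-\beta\ge-2\beta>-1.
\]
By \eqref{ineq.diff}, Lemma \ref{lemma.weight}, \eqref{ineq.gain} and \eqref{ineq.far},
\[
\|d^4(u-P_{k+1})\|_{L^\I}(t)\lesssim t^{b_k+\frac12-\beta}+t^{b_{k+1}}\lesssim t^{b_{k+1}}.
\]
Since $d\ge r-\rho$ on $B_\rho$, this closes the induction. The expansion follows by telescoping and from $P_{k+1}-P_k=(u-P_k)-(u-P_{k+1})$.
\end{proof}

\begin{remark}[Optimality of $b_0$]\label{rem.sharp}
This remark is not used above. Fix $3<p<\I$ and $0<\alpha<3/p$. Let $\chi\in C_c^\I(\R^3;[0,1])$ be radial and equal to $1$ near the origin, and set
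\[
H_0(x)=|x|^{-1-\alpha}(-x_2,x_1,0),\qquad H(\cdot,s)=e^{s\Delta}H_0,\qquad u_0=\chi H_0.
\]
Then $u_0$ is divergence free and lies in $L^q$ for $1\le q<3/\alpha$, hence in $L^{3,\I}\cap L^p$. We claim that any weak $L^{3,\I}$-solution with this data satisfies, for some $c>0$ and all small $t$,
\begin{equation}\label{ineq.lower}
\|u-P_0\|_{L^\I(B_\rho)}(t)\ge c\,t^{\frac12-\alpha}.
\end{equation}

The fields $t^{\alpha/2}P_0(\sqrt t\,y,ts)=e^{s\Delta}[\chi(\sqrt t\,\cdot)H_0](y)$ are bounded by $Cs^{-\alpha/2}$ and converge pointwise to $H(y,s)$ as $t\to0$. By scaling and dominated convergence,
\[
t^{\alpha-\frac12}B(P_0,P_0)(\sqrt t\,x,t)\longrightarrow B(H,H)(x,1)\qquad\text{for every }x.
\]
Suppose the limit vanished identically. Homogeneity would give $B(H,H)\equiv0$, and so
\[
\curl\nb\cdot(H\otimes H)=(\partial_s-\Delta)\curl B(H,H)=0.
\]
Since $H(\cdot,s)\to H_0$ in $L^2_\loc$ as $s\to0$, we would get $\curl\nb\cdot(H_0\otimes H_0)=0$. But away from the origin $\nb\cdot(H_0\otimes H_0)=-|x|^{-2-2\alpha}(x_1,x_2,0)$, whose curl is not zero. As $B(P_0,P_0)(\cdot,t)$ is continuous, we conclude that \eqref{ineq.lower} holds with $P_1$ in place of $u$.

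Now apply Theorem \ref{thrm.main2} with an exponent $q<3/\alpha$ close to $3/\alpha$. Because $\alpha<1$, it gives $u-P_1=\mathcal O(t^{1-9/(2q)})=o(t^{1/2-\alpha})$ on $B_\rho$, which proves \eqref{ineq.lower}. Letting $\alpha\uparrow3/p$ shows that $b_0$ cannot be increased. The discrepancy with \cite[Theorem 1.3]{BP2} comes from the term $I_2$ in its proof, where the bound for $\|B(U,U)\|_{L^\I}$ should carry $t^{1/2-3/p}$ rather than $t^{1/2-3/(2p)}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} D. Albritton and T. Barker, Global weak Besov solutions of the Navier-Stokes equations and applications, \textit{Arch. Ration. Mech. Anal.} 232 (2019), 197--263.

\bibitem{ABC} D. Albritton, E. Bru\'e and M. Colombo, Non-uniqueness of Leray solutions of the forced Navier-Stokes equations, \textit{Ann. of Math.} 196 (2022), 415--455.

\bibitem{BS} T. Barker and G. Seregin, On global solutions to the Navier-Stokes system with large $L^{3,\I}$ initial data, arXiv:1603.03211.

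\bibitem{BSS} T. Barker, G. Seregin and V. \v Sver\'ak, On stability of weak Navier-Stokes solutions with large $L^{3,\I}$ initial data, \textit{Comm. Partial Differential Equations} 43 (2018), 628--651.

\bibitem{B} Z. Bradshaw, Remarks on the separation of Navier-Stokes flows, arXiv:2312.11353.

\bibitem{BH} Z. Bradshaw and J. Hudson, Time asymptotics, time regularity and separation rates for Navier-Stokes flows in supercritical solution classes, arXiv:2508.00714.

\bibitem{BP1} Z. Bradshaw and P. Phelps, Spatial decay of discretely self-similar solutions to the Navier-Stokes equations, arXiv:2202.08352.

\bibitem{BP2} Z. Bradshaw and P. Phelps, Estimation of non-uniqueness and short-time asymptotic expansions for Navier-Stokes flows, \textit{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} 41 (2024), 877--896; arXiv:2206.03534.

\bibitem{BT} Z. Bradshaw and T.-P. Tsai, On the local pressure expansion for the Navier-Stokes equations, \textit{J. Math. Fluid Mech.} 24 (2022); arXiv:2001.11526.

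\bibitem{Brandolese} L. Brandolese, Fine properties of self-similar solutions of the Navier-Stokes equations, \textit{Arch. Ration. Mech. Anal.} 192 (2009), 375--401.

\bibitem{BV} L. Brandolese and F. Vigneron, New asymptotic profiles of nonstationary solutions of the Navier-Stokes system, \textit{J. Math. Pures Appl.} 88 (2007), 64--86.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \textit{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{FJR} E. B. Fabes, B. F. Jones and N. M. Rivi\`ere, The initial value problem for the Navier-Stokes equations with data in $L^p$, \textit{Arch. Ration. Mech. Anal.} 45 (1972), 222--240.

\bibitem{Galdi} G. P. Galdi, \textit{An Introduction to the Mathematical Theory of the Navier-Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, Asymptotics and stability for global solutions to the Navier-Stokes equations, \textit{Ann. Inst. Fourier} 53 (2003), 1387--1424.

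\bibitem{GIM} Y. Giga, K. Inui and S. Matsui, On the Cauchy problem for the Navier-Stokes equations with nondecaying initial data, \textit{Quad. Mat.} 4 (1999), 27--68.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, A viscous cascade construction of nonunique Leray-Hopf solutions to the unforced 3D Navier-Stokes equations, arXiv:2611.06117.

\bibitem{HWY} T. Y. Hou, Y. Wang and C. Yang, Nonuniqueness of Leray-Hopf solutions to the unforced incompressible 3D Navier-Stokes equation, arXiv:2509.25116.

\bibitem{JS} H. Jia and V. \v Sver\'ak, Local-in-space estimates near initial time for weak solutions of the Navier-Stokes equations and forward self-similar solutions, \textit{Invent. Math.} 196 (2014), 233--265.

\bibitem{JS2} H. Jia and V. \v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space?, \textit{J. Funct. Anal.} 268 (2015), 3734--3766.

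\bibitem{LR} P. G. Lemari\'e-Rieusset, \textit{Recent Developments in the Navier-Stokes Problem}, Chapman \& Hall/CRC, 2002.

\bibitem{leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \textit{Acta Math.} 63 (1934), 193--248.

\bibitem{OP} W. S. O\.za\'nski and S. Palasek, Quantitative control of solutions to the axisymmetric Navier-Stokes equations in terms of the weak $L^3$ norm, arXiv:2210.10030.

\bibitem{VAS} V. A. Solonnikov, Estimates for solutions of a non-stationary linearized system of Navier-Stokes equations, \textit{Trudy Mat. Inst. Steklov.} 70 (1964), 213--317.

\bibitem{Tsai} T.-P. Tsai, \textit{Lectures on Navier-Stokes Equations}, Graduate Studies in Mathematics 192, Amer. Math. Soc., 2018.

\end{thebibliography}

\end{document}
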